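# The Mori–Nagata theorem for coherent Mori domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mori–Nagata theorem asserts that the integral closure of a Noetherian domain is a Krull domain. The assertion is false for coherent domains, and it is false for Mori domains. We prove that it holds for every domain that is both coherent and Mori. More generally, let $R$ be a Mori domain such that $PR_P$ is finitely generated for each divisorial prime $P$. Then the second complete integral closure of $R$ is a Krull domain, and the integral closure is a Krull domain exactly when it equals the complete integral closure. MSC 2020: 13B22, 13F05, 13A15.

## 1. Introduction

Let $R$ be a domain with integral closure $R'$. If $R$ is Noetherian, then the Mori–Nagata theorem [13, (33.10)] states that $R'$ is a Krull domain, although $R'$ need be neither Noetherian nor finite over $R$.

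Two standard weakenings of the Noetherian condition are coherence and the Mori property, which is the ascending chain condition on divisorial ideals. Neither suffices for the theorem. A nondiscrete valuation domain is coherent and integrally closed. For a field $k$, the ring $k+Xk(Y)[[X]]$ is Mori and integrally closed. Neither is a Krull domain. Tran, Vo and Nguyen [22] have recently shown that the integral closure of a one-dimensional coherent domain need not even be a Prüfer domain.

For a Mori domain $R$ it was conjectured that the complete integral closure $R^*$ is a Krull domain; see [9] for an account of this problem and some special cases. Barucci proved the conjecture when $(R:R^*)\neq 0$ [1] and when $R$ is seminormal [2]. For strong Mori domains it follows from a theorem of Chang and Zafrullah [5, Theorem 3.1]. Roitman [17] disproved it in general, while also showing that $R^{**}$ is always completely integrally closed.

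These results leave aside the coherent Mori domains, which Barucci, Anderson and Dobbs [4] studied in connection with Krull's Principal Ideal Theorem. For such a domain $R'=R^*$, so the question is whether the Mori–Nagata theorem holds in its original form. To our knowledge this question has remained open. We answer it in Corollary 3.5.

**Main Theorem.** *The integral closure of a coherent Mori domain is a Krull domain.*

The only consequence of coherence we use is that finite intersections of principal ideals are finitely generated. Example 4.1 gives a coherent Mori domain that has zero conductor and is neither seminormal nor strong Mori, so the theorem is not covered by [1, 2, 5].

The proof rests on two reductions.

*Reduction to a divisorial prime.* A nonzero element of a Mori domain lies in only finitely many divisorial primes. Induction on these primes leads to a local domain $R$ with finitely generated maximal ideal $M$, together with an element $x$ that is integral over $R$ away from $M$. This step follows the proofs of the Noetherian theorem by ideal transforms, such as Nishimura's [14].

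*Reduction to the completion.* By a theorem of Cohen [7], the completion $\widehat R$ is Noetherian. Lemma 2.2 shows that the one-dimensional components of the completion of a finite overring decide whether $x$ is integral. In the Noetherian case the role of these components goes back to Nagata [13] and Ratliff [16]. In our case $R\to\widehat R$ need not be flat, and a component may lie over a nonzero prime of $R$. It then gives no valuation of the quotient field. The main point, proved in Theorem 2.4, is that if $x$ has a pole on such a component, then some element is almost integral but not integral over $R$.

Schoutens [19] develops a dimension theory for non-Noetherian local rings from Cohen's theorem. Olberding [15, Sections 3 and 4] uses the completions of $R$ and its finite overrings to study the integral closure of $R$ in the transform of $M$ when $M$ is the radical of a principal ideal. We use this technique in Section 2 without that restriction on $M$.

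*Notation and terminology.* Throughout, $R$ is a domain with quotient field $K\ne R$. A *finite overring* is a ring between $R$ and $K$ that is finitely generated as an $R$-module. An element $x\in K$ is *almost integral* over $R$ if there is a nonzero $c\in R$ with $cx^n\in R$ for all $n$. These elements form the ring $R^*$.

For submodules $I,J$ of $K$ we put $(J:I)=\{x\in K:xI\subseteq J\}$ and $I_v=(R:(R:I))$. For $x\in K$ we put $(R:_Rx)=\{r\in R:rx\in R\}$. A nonzero fractional ideal $I$ is *divisorial* if $I=I_v$.

The domain $R$ is *quasi-coherent* if every finite intersection of principal ideals is finitely generated. It is a *finite conductor domain* if this holds for intersections of two principal ideals. Coherent domains are quasi-coherent [6, Theorem 2.2]. Local rings are not assumed to be Noetherian, and a DVR is a discrete valuation ring of rank one. We write $\mathfrak q\cap S$ for the contraction of an ideal to $S$, even when the ring map is not injective.

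## 2. Local domains with finitely generated maximal ideal

In this section $R$ is a local domain whose maximal ideal $M$ is nonzero and finitely generated. We attach to $R$ a finite set of DVRs and give a condition under which they test integrality. Neither coherence nor the Mori property is needed for this.

All completions are $M$-adic. Since $M$ is finitely generated, $\widehat R$ is a complete Noetherian local ring and $\widehat R/M^n\widehat R=R/M^n$ for all $n$; see [7, Theorem 3] or [20, Tags 05GG and 05GH]. We also use that the integral closure of a complete Noetherian local domain is local and module-finite [21, Theorem 4.3.4].

**Lemma 2.1.** *Let $S$ be a finite overring of $R$.*

1. *The ring $\widehat S=S\otimes_R\widehat R$ is a finite product of complete Noetherian local rings, and its maximal ideals are the primes containing $M$. If an ideal $I$ of $S$ contains a power of $M$, then $I$ is finitely generated and $I\widehat S\cap S=I$.*
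2. *No minimal prime of $\widehat S$ contains $M$.*
3. *Let $S_1\supseteq S$ be a finite overring with $S[1/a]=S_1[1/a]$, where $0\neq a\in R$. Contraction is a bijection between the minimal primes of $\widehat S_1$ and of $\widehat S$ that do not contain $a$. If $\mathfrak q'$ corresponds to $\mathfrak q$, then $\widehat S/\mathfrak q\subseteq\widehat S_1/\mathfrak q'$ is a finite extension of domains with the same quotient field.*

*Proof.* (1) The ring $S\otimes_R\widehat R$ is finite over $\widehat R$, hence complete, and its quotient modulo $M^n$ is $S/M^nS$. It is therefore $\widehat S$, and the first sentence follows. The second holds because $M^nS$ is finitely generated and $S/M^nS=\widehat S/M^n\widehat S$ is Artinian.

(2) A minimal prime containing $M$ is maximal, so it belongs to an Artinian factor of $\widehat S$. For the corresponding maximal ideal $N$ of $S$ we get $M^nS_N=M^{n+1}S_N$ for large $n$. Nakayama's Lemma gives $M^nS_N=0$, which is impossible in a domain.

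(3) By (1), $\widehat S_1$ is finite over $\widehat S$ and $\widehat S[1/a]=\widehat S_1[1/a]$. ∎

Let $\mathfrak p$ be a minimal prime of $\widehat R$ such that
$$\dim\widehat R/\mathfrak p=1\qquad\text{and}\qquad \mathfrak p\cap R=0 .$$
The integral closure $W$ of $\widehat R/\mathfrak p$ is a DVR, and $K$ embeds in its quotient field. Thus $K\cap W$ is a DVR that dominates $R$ and has residue field finite over $R/M$. We denote by $\mathcal V(R)$ the finite, possibly empty, set of DVRs obtained in this way.

For a finite overring $S$, define the ring
$$T(S)=\{x\in K: M^kx\subseteq S\text{ for some }k>0\}.$$
Let $\mathfrak q_1,\dots,\mathfrak q_s$ be the minimal primes of $\widehat S$. Put $D_j=\widehat S/\mathfrak q_j$, let $F_j$ be its quotient field, and let $W_j$ be its integral closure. By Lemma 2.1(2) there is $a\in M$ outside $\mathfrak q_j$. Since $T(S)\subseteq S[1/a]$, the map $S\to D_j$ extends uniquely to a ring homomorphism
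$$\varphi_j:T(S)\longrightarrow F_j .$$
We keep this notation for the rest of the section.

**Lemma 2.2.** *An element $x\in T(S)$ is integral over $R$ if and only if $\varphi_j(x)\in W_j$ for every $j$. The condition $\varphi_j(x)\in W_j$ holds automatically if $\dim D_j\ge2$.*

*Proof.* The condition is clearly necessary. Suppose that it holds. Choose $k$ with $M^kx\subseteq S$, and consider the ideals $I=M^kS$ and $J=I+xI$ of $S$.

For each $j$ we have $JW_j=IW_j$. Since $W_j$ is integral over $D_j$, the ideal $JD_j$ is integral over $ID_j$ [21, Proposition 1.6.1]. Integral dependence can be checked modulo minimal primes [21, Proposition 1.1.5], so $J\widehat S$ is integral over $I\widehat S$. As $\widehat S$ is Noetherian, there is $n$ with $J^{n+1}\widehat S=IJ^n\widehat S$ [21, Corollary 1.2.5].

Both $J^{n+1}$ and $IJ^n$ contain a power of $M$, so they are equal by Lemma 2.1(1). Hence
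$$x\,IJ^n\subseteq J^{n+1}=IJ^n .$$
Since $IJ^n$ is a nonzero finitely generated $R$-module, $x$ is integral over $R$.

Now let $x\in T(S)$ be arbitrary, and suppose $\dim D_j\geq 2$. The only prime of $W_j$ containing $M$ is its maximal ideal, which has height at least two. Thus $\varphi_j(x)$ lies in the localization of $W_j$ at every height one prime. Since $W_j$ is Noetherian and integrally closed, $\varphi_j(x)\in W_j$. ∎

The next lemma shows that a single pole on one component allows arbitrary approximation on that component.

**Lemma 2.3.** *Suppose that $\varphi_1(x)\notin W_1$ for some $x\in T(S)$. Then $W_1$ is a DVR, and for each $\lambda\in F_1$ there is $y\in T(S)$ such that*
$$\varphi_1(y)\in\lambda+M^2D_1,\qquad \varphi_j(y)\in 1+M^2D_j\quad(j>1).$$

*Proof.* By Lemmas 2.1(2) and 2.2, $D_1$ has dimension one, so $W_1$ is a DVR. Put $\xi=\varphi_1(x)$. Then $W_1[\xi]=F_1$, and this field is integral over $D_1[\xi]$. Hence $D_1[\xi]$ is a field, and so it equals $F_1$.

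Choose $\gamma\in\widehat S$ that lies in $\mathfrak q_j$ for all $j>1$ but not in $\mathfrak q_1$. Since $D_1[\xi]=F_1$, there are $\alpha_0,\dots,\alpha_d\in\widehat S$ such that
$$\lambda=1+\sum_{i=0}^d\gamma\alpha_i\xi^i\quad\text{in }F_1 .$$
Let $M^kx\subseteq S$, choose $b_i\in S$ congruent to $\gamma\alpha_i$ modulo $M^{kd+2}\widehat S$, and put $y=1+\sum_i b_ix^i$.

For $i\le d$ we have $M^{kd+2}x^i\subseteq M^2S$. Therefore $\varphi_j(y)$ differs from $1+\sum_i\gamma\alpha_i\varphi_j(x)^i$ by an element of $M^2D_j$. The latter expression equals $\lambda$ for $j=1$ and equals $1$ for $j>1$. ∎

**Theorem 2.4.** *Let $S$ be a finite overring of $R$ such that $T(S)\cap R^*\subseteq R'$. Then an element of $T(S)$ is integral over $R$ if and only if it lies in every $V\in\mathcal V(R)$.*

*Proof.* An integral element lies in every valuation overring. For the converse, suppose that $x\in T(S)$ lies in every $V\in\mathcal V(R)$ but is not integral. By Lemma 2.2 we may assume that $\varphi_1(x)\notin W_1$, and then $\dim D_1=1$.

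We claim first that $\mathfrak q_1\cap R\ne0$. Suppose otherwise, and choose a nonzero $a\in R$ with $aS\subseteq R$. Then $a\notin\mathfrak q_1$. By Lemma 2.1(3), $\mathfrak p=\mathfrak q_1\cap\widehat R$ is a minimal prime of $\widehat R$, and $W_1$ is the integral closure of $\widehat R/\mathfrak p$. Hence $K\cap W_1\in\mathcal V(R)$. The map $\varphi_1$ is the restriction of the embedding $K\to F_1$, so $x\notin K\cap W_1$. This contradiction proves the claim. Fix a nonzero $b\in\mathfrak q_1\cap R$.

Let $\pi$ generate the maximal ideal of $W_1$. Apply Lemma 2.3 with $\lambda=\pi$ and with $\lambda=\pi^{-1}$. We obtain $t,u\in T(S)$ such that
$$\varphi_1(t)\in\pi+\pi^2W_1,\qquad\varphi_1(u)\in\pi^{-1}+\pi^2W_1,$$
and such that $\varphi_j(t)$ and $\varphi_j(u)$ are units of $W_j$ for $j>1$. In particular, $\varphi_j(tu)$ is a unit of $W_j$ for every $j$. By Lemma 2.2, $t$ and $tu$ are integral over $R$, while $u$ is not. We will show that $u$ is almost integral over $R$, contrary to the hypothesis.

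Let $S_1=S[t,tu]$. This is a finite overring contained in $T(S)$, so $S_1[1/a]=S[1/a]$ for every nonzero $a\in M$. By Lemma 2.1(2) and (3), the minimal primes of $\widehat S_1$ can be listed as $\mathfrak q_1',\dots,\mathfrak q_s'$, where $\mathfrak q_j'$ lies over $\mathfrak q_j$ and
$$D_j\subseteq\widehat S_1/\mathfrak q_j'\subseteq W_j .$$
The resulting map $S_1\to F_j$ agrees with $\varphi_j$ on $S$, and hence on $S_1$.

An element of $\widehat S_1/\mathfrak q_j'$ that becomes a unit in the integral extension $W_j$ is already a unit. Thus $tu$ is a unit modulo each $\mathfrak q'_j$, and so it is a unit of $\widehat S_1$. It is then a unit modulo $MS_1$, and hence a unit of $S_1$. Since $M^hu\subseteq S$ for some $h$, it follows that $M^h\subseteq tS_1$. By Lemma 2.1(1),
$$t^n\widehat S_1\cap S_1=t^nS_1\qquad\text{for all }n>0. \tag{2.1}$$

Let $\mathfrak a=\mathfrak q_2'\cap\dots\cap\mathfrak q_s'$, with $\mathfrak a=\widehat S_1$ if $s=1$. The ideal $b\mathfrak a$ lies in every minimal prime of the Noetherian ring $\widehat S_1$, so $b^e\mathfrak a^e=0$ for some $e>0$. On the other hand, $t$ is a unit modulo $\mathfrak q_j'$ for $j>1$. Hence
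$$t^n\widehat S_1+\mathfrak a^e=\widehat S_1\qquad\text{for all }n>0 .$$
Multiplying by $b^e$ gives $b^e\in t^n\widehat S_1$, and (2.1) gives $b^e\in t^nS_1$. As $tu\in S_1$, we conclude that $b^eu^n\in S_1$ for all $n$.

Finally, choose a nonzero $c\in R$ with $cS_1\subseteq R$. Then $cb^e$ is a nonzero element of $R$, and $cb^eu^n\in R$ for all $n$. So $u$ is almost integral over $R$. ∎

## 3. Mori–Nagata theorems

In this section we apply Theorem 2.4 at the divisorial primes of a Mori domain. Localizations and finite intersections of Mori domains are Mori domains [3]. The first lemma collects the other known facts that we need; see [3] and, for (3), Houston, Lucas and Viswanathan [11]. The proofs are short, and we include them.

**Lemma 3.1.** *Let $R$ be a Mori domain, and let $\mathfrak p$ be a prime ideal of $R$.*

1. *Each nonzero fractional ideal $I$ contains a finitely generated fractional ideal $J$ with $J_v=I_v$, or equivalently with $(R:J)=(R:I)$.*
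2. *A prime minimal over a divisorial ideal is divisorial. Consequently $R=\bigcap_PR_P$ and $R_{\mathfrak p}=\bigcap_{P\subseteq\mathfrak p}R_P$, where $P$ ranges over divisorial primes.*
3. *A nonzero element of $R$ lies in only finitely many divisorial primes.*
4. *With $P$ as in (2), $R^*=\bigcap_P(R_P)^*$ and $(R_{\mathfrak p})^*=\bigcap_{P\subseteq\mathfrak p}(R_P)^*$.*
5. *If $x\in(R_{\mathfrak p})^*$, then $sx\in R^*$ for some $s\in R\setminus\mathfrak p$.*

*Proof.* (1) Choose a nonzero finitely generated $J\subseteq I$ for which $J_v$ is maximal.

(2) Let $P$ be minimal over the divisorial ideal $I$, and let $J\subseteq P$ be finitely generated with $J_v=P_v$. There are $s\notin P$ and $n>0$ with $sJ^n\subseteq I$. Then $s(P_v)^n\subseteq(sJ^n)_v\subseteq I\subseteq P$, so $P_v=P$. The formulas follow by applying this to the ideals $(R:_Rx)$.

(3) Let $0\neq a\in R$. The divisorial ideals between $aR$ and $R$ satisfy the descending chain condition, because $I\mapsto a(R:I)$ is an order-reversing injection of this set into itself.

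Suppose that $a$ lies in infinitely many divisorial primes. Choose a divisorial ideal $I\ni a$ that is maximal among those lying in infinitely many divisorial primes. By the descending chain condition, the intersection of the divisorial primes properly containing $I$ equals the intersection of finitely many of them, say $P_1,\dots,P_r$. Each of the others contains some $P_i$. Hence some $P_i$ lies in infinitely many divisorial primes, contrary to the choice of $I$.

(4) Suppose that $x\in(R_P)^*$ for every $P$ in the relevant family. By (3), $x\in R_P$ for all but finitely many $P$. Hence a single nonzero $c\in R$ satisfies $cx^n\in R_P$ for all $n$ and all $P$ in the family. Now apply (2). The other inclusions are clear.

(5) For each $n$, the ideal $\{r\in R:rx^n\in R_{\mathfrak p}\}$ is the directed union of the divisorial ideals $(R:_Rsx^n)$ with $s\notin\mathfrak p$. It is therefore divisorial. So is the nonzero ideal
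$$I=\{r\in R:rx^n\in R_{\mathfrak p}\text{ for all }n\}.$$
We have $xI\subseteq IR_{\mathfrak p}$. Write $I=J_v$ with $J$ finitely generated, and choose $s\notin\mathfrak p$ with $sxJ\subseteq I$. Then $sxI=(sxJ)_v\subseteq I$ if $x\neq 0$, so $sx\in R^*$. ∎

For a local Mori domain, the hypothesis of Theorem 2.4 always holds when $S=R$.

**Lemma 3.2.** *Let $R$ be a local Mori domain with finitely generated maximal ideal $M$. If $x\in T(R)$ lies in every $V\in\mathcal V(R)$, then $x$ is integral over $R$.*

*Proof.* By Theorem 2.4 it suffices to show that each $u\in T(R)\cap R^*$ is integral. The ring $R[u]$ is a fractional ideal contained in $T(R)$. By Lemma 3.1(1), $(R:R[u])=(R:J)$ for a finitely generated $J\subseteq R[u]$. This ideal contains a power of $M$, so it is finitely generated. It is also nonzero and stable under multiplication by $u$. Hence $u$ is integral. ∎

We say that a Mori domain $R$ satisfies *condition* (F) if $PR_P$ is finitely generated for every divisorial prime $P$.

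Every finite conductor Mori domain satisfies (F). Indeed, Lemma 3.1(1), applied to $(R:P)$, shows that $P$ is a finite intersection of ideals $(R:_Rx)$ with $x\neq0$. Being prime, $P$ equals one of these ideals $R\cap x^{-1}R$, and so it is finitely generated.

For a Mori domain satisfying (F), put
$$\widetilde R=\bigcap_{P}\ \bigcap_{V\in\mathcal V(R_P)}V ,$$
where $P$ ranges over the divisorial primes of $R$.

**Theorem 3.3.** *If $R$ is a Mori domain satisfying* (F), *then $\widetilde R$ is a Krull domain and $\widetilde R=R^{**}$. In particular, $R^{**}$ is a Krull domain for every finite conductor Mori domain $R$.*

*Proof.* Each set $\mathcal V(R_P)$ is finite and consists of DVRs centered on $P$. By Lemma 3.1(3), a nonzero element of $R$, and hence of $K$, is a unit in all but finitely many of the DVRs defining $\widetilde R$. Thus $\widetilde R$ is a Krull domain. It is therefore completely integrally closed, and so it contains $R^{**}$.

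Conversely, let $x\in\widetilde R$, and choose a nonzero $a\in R$ with $x\in R[1/a]$. List the divisorial primes containing $a$ as $P_1,\dots,P_m$, in such a way that $P_i\subseteq P_j$ implies $i\le j$. For $0\le j\le m$ put
$$A_j=\widetilde R\cap R[1/a]\cap R_{P_1}\cap\dots\cap R_{P_j}.$$
Then $x\in A_0$, and $A_m=R$ by Lemma 3.1(2).

We claim that $A_{j-1}\subseteq A_j^*$. Let $y\in A_{j-1}$ and write $P=P_j$. Suppose that $Q\subseteq P$ is a prime minimal over $(R:_Ry)$. Then $Q$ is divisorial and contains $a$, so $Q=P_i$ for some $i\le j$. Since $y\notin R_Q$, we must have $i=j$. As $PR_P$ is finitely generated, it follows that $(R:_Ry)R_P$ contains a power of $PR_P$.

Thus $y\in T(R_P)$, and Lemma 3.2 shows that $y$ is integral over $R_P$. There is then a nonzero $c\in R$ with $cy^n\in R_P$ for all $n$. These elements also lie in $A_{j-1}$, so they lie in $A_j$. This proves the claim.

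By Roitman's theorem [17], $R^{**}$ is completely integrally closed for every Mori domain $R$. Hence $A_j\subseteq R^{**}$ implies $A_{j-1}\subseteq R^{**}$. Descending from $A_m=R$, we obtain $x\in R^{**}$. ∎

We can now determine when the integral closure itself is a Krull domain. Here Theorem 2.4 is needed for arbitrary finite overrings.

**Theorem 3.4.** *The following are equivalent for a Mori domain $R$ satisfying* (F).

1. *$R'$ is a Krull domain.*
2. *$(I:I)$ is integral over $R$ for every divisorial ideal $I$.*
3. *$R'=R^*$.*
4. *$R'=\widetilde R$.*

*Proof.* (1) ⇒ (2) A Krull domain is completely integrally closed, so $(I:I)\subseteq R^*\subseteq R'$.

(2) ⇒ (3) If $x\in R^*$, then $I=(R:R[x])$ is a divisorial ideal with $xI\subseteq I$.

(3) ⇒ (4) By (3) and Lemma 3.1(5),
$$(R_{\mathfrak p})^*=(R_{\mathfrak p})'\qquad\text{for every prime }\mathfrak p\text{ of }R. \tag{3.1}$$
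Clearly $R'\subseteq\widetilde R$. Let $x\in\widetilde R$. By (3) and Lemma 3.1(4), it suffices to prove that $x$ is integral over $R_P$ for every divisorial prime $P$.

Suppose that this fails. By Lemma 3.1(3) it fails for only finitely many $P$, so we may choose $P$ minimal among them. If $\mathfrak p\subsetneq P$ is any prime, then $x$ is integral over $R_Q$ for all divisorial primes $Q\subseteq\mathfrak p$. By Lemma 3.1(4) and (3.1), $x$ is integral over $R_{\mathfrak p}$.

It follows that the ideal $\{r\in R_P: rx\in (R_P)'\}$ lies in no nonmaximal prime of $R_P$. Since $M=PR_P$ is finitely generated, this ideal contains some $M^k$. Let $a_1,\dots,a_r$ generate $M^k$, and put
$$S=R_P[a_1x,\dots,a_rx].$$
Then $S$ is a finite overring of $R_P$, and $x\in T(S)$. By (3.1), Theorem 2.4 applies to $R_P$ and $S$. Since $x$ lies in every $V\in\mathcal V(R_P)$, it is integral over $R_P$. This contradicts the choice of $P$.

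(4) ⇒ (1) This is the first assertion of Theorem 3.3. ∎

The next corollary contains the Main Theorem.

**Corollary 3.5.** *Let $R$ be a quasi-coherent Mori domain, for example a coherent Mori domain.*

1. *The integral closure of $R$ in any finite field extension of $K$ is a Krull domain.*
2. *If $N$ is a height one prime of $R'$, then $P=N\cap R$ is divisorial, and the residue field of $R'_N$ is finite over that of $R_P$.*
3. *The number of height one primes of $R'$ lying over a divisorial prime $P$ is at most the number of minimal primes $\mathfrak p$ of $\widehat{R_P}$ with $\dim\widehat{R_P}/\mathfrak p=1$.*

*Proof.* Let $I$ be a divisorial ideal. By Lemma 3.1(1), $I=(R:J)$ for a finitely generated $J\subseteq(R:I)$. Thus $I$ is a finite intersection of principal fractional ideals, and so it is finitely generated. Hence $R$ satisfies (F) and condition (2) of Theorem 3.4. Therefore $R'=\widetilde R$ is a Krull domain. The integral closure of a Krull domain in a finite field extension is again a Krull domain [8, Proposition 1.3], which proves (1).

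Every defining family of DVRs for a Krull domain contains its localizations at height one primes [12, Theorem 12.3]. So $R'_N\in\mathcal V(R_P)$ for some divisorial prime $P$, and necessarily $P=N\cap R$. Statements (2) and (3) now follow from the definition of $\mathcal V(R_P)$. ∎

The localizations of a strong Mori domain at its divisorial primes are Noetherian [23]. The following corollary therefore includes the strong Mori case [5].

**Corollary 3.6.** *Let $R$ be a Mori domain such that $R_P$ is quasi-coherent for every divisorial prime $P$. Then $R^*$ is a Krull domain.*

*Proof.* By Corollary 3.5 each $(R_P)'$ is a Krull domain, and hence it equals $(R_P)^*$. By Lemma 3.1(3) and (4), $R^*$ is a locally finite intersection of these Krull domains. So $R^*$ is a Krull domain. ∎

## 4. Examples

We first show that the Main Theorem applies to rings outside the classes treated in [1], [2] and [5]. The ring $B$ below comes from a power series construction of the kind used by Nagata [13, Appendix] and by Heinzer, Rotthaus and Wiegand [10]. Rotthaus and Şega [18] proved coherence for regular rings of this kind. Our base ring is singular, so we give a direct proof.

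**Example 4.1.** *A local coherent Mori domain $R$ with $(R:R^*)=0$ that is neither seminormal nor strong Mori.*

Let $(C,\mathfrak n,k)$ be a one-dimensional Noetherian local domain whose integral closure $C'$ is not finite over $C$ [13, Appendix, Example 3]. Choose $0\ne y\in\mathfrak n$ and put $E=C[[x]]$. Let $\sum_i a_ix^i\in E$ be transcendental over $C[x]$; the series $\sum_{j\geq1}x^{j!}$ will do. Define
$$f_n=y\sum_{i\ge n}a_ix^{i-n},\qquad B_n=C[x,f_n],\qquad B=\bigcup_{n\geq 0}B_n .$$
Each $B_n$ is a polynomial ring in two variables over $C$. The relation $f_n=ya_n+xf_{n+1}$ shows that $B_n\subseteq B_{n+1}$ and $B=C+xB$. Hence $xE\cap B=xB$, and for all $e$ and $n$,
$$B/x^eB=E/x^eE,\qquad B[1/x]=B_n[1/x]. \tag{4.1}$$

*The ring $B$ is Mori.* The ideal $xB$ is prime and $\bigcap_ex^eB=0$. Hence $B_{xB}$ is a DVR, and $B=B[1/x]\cap B_{xB}$ is an intersection of two Noetherian domains.

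*The ring $B$ is coherent.* A finitely generated ideal of $B$ has the form $IB$ for an ideal $I$ of some $B_n$. Put $L=B_n/I$, and compute Tor over $B_n$. The module $IB$ is the quotient of the finitely presented $B$-module $I\otimes_{B_n}B$ by $\operatorname{Tor}_1(L,B)$. So it suffices to show that $\operatorname{Tor}_1(L,B)$ is finitely generated.

By (4.1), $B[1/x]$ is flat over $B_n$, and $H=B[1/x]/B$ is isomorphic to $E[1/x]/E$. Thus $\operatorname{Tor}_1(L,B)\cong\operatorname{Tor}_2(L,H)$.

Since $E$ is flat over $C[x]$, the polynomial ring $E[Z]=E\otimes_{C[x]}B_n$ is flat over $B_n$. As $E\cong E[Z]/(Z-f_n)$, both $E$ and $E[1/x]$ have flat dimension at most one over $B_n$. Hence $\operatorname{Tor}_2(L,H)$ embeds in $\operatorname{Tor}_1(L,E)$, which is finitely generated over the Noetherian ring $E$.

So $\operatorname{Tor}_2(L,H)$ is finitely generated over $E$. Each of its elements is killed by a power of $x$, and hence some $x^e$ kills all of it. By (4.1) it is finitely generated over $B$.

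*The ring $U=B_{(\mathfrak n,x)B}$ is not Noetherian.* This is a coherent Mori domain contained in $E$, and $f_0\in yU+x^eU$ for all $e$. If $U$ were Noetherian, Krull's Intersection Theorem would give $sf_0\in yB$ for some $s\in B$ whose constant term is a unit of $C$. Comparing coefficients in the polynomial ring $C[x,1/x][f_0]$ gives $s\in yB[1/x]$. Then every coefficient of the power series $s$ lies in $yC$, a contradiction.

Now put
$$M=(\mathfrak n,x^2)U,\qquad R=C+M .$$
Since $U/M=k[x]/(x^2)$, we have $U=R+Rx$. The ring $R$ is local, and its maximal ideal $M=(R:_Rx)$ is finitely generated and divisorial.

*The ring $R$ is coherent.* The kernel of the map $R^2\to U$, $(r,s)\mapsto r+sx$, is isomorphic to $M$. So $U$, and with it every finitely presented $U$-module, is finitely presented over $R$. If $I$ is a finitely generated ideal of $R$, then $MI$ is a finitely generated ideal of $U$, and $I/MI$ is a finite-dimensional $k$-vector space. Both are finitely presented over $R$, and hence so is $I$.

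*The ring $R$ is Mori.* Let $I_1\subseteq I_2\subseteq\cdots$ be divisorial ideals of $R$. The divisorial ideals $J_i=(U:(U:I_i))$ of $U$ are eventually equal to a single ideal $J$. This ideal is finitely generated because $U$ is coherent and Mori. Since $MJ_i(R:I_i)\subseteq MU\subseteq R$, we have $MJ\subseteq I_i\subseteq J$ for large $i$. The module $J/MJ$ has finite length, so the chain stabilizes.

It remains to check the three stated properties. The ring $R$ is not seminormal, because $x^2,x^3\in R$ and $x\notin R$. It is not strong Mori, because $M$ is divisorial while $R=R_M$ has the non-Noetherian finite overring $U$. Finally, suppose that $0\neq c\in(R:R^*)$. Then $cC'\subseteq E$, so any nonzero coefficient of the power series $c$ multiplies $C'$ into $C$. This makes $C'$ finite over $C$, a contradiction.

The second example shows that condition (F) alone does not imply the conditions of Theorem 3.4.

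**Example 4.2.** *A Mori domain satisfying* (F) *whose integral closure is not a Krull domain.*

Let $k$ be a field, and let $S$ be the localization of $k[X,Y]$ at the complement of $(X,Y)\cup(Y-1)$. Put
$$P=Y(Y-1)S,\qquad R=k[X]_{(X)}+P .$$
Then $S/P=k[X]_{(X)}\times k(X)$, and $R/P$ is the diagonal copy of $k[X]_{(X)}$. Hence $S[1/X]$ is finite over $R[1/X]$, and $R[1/X]$ is Noetherian by the Eakin–Nagata theorem [12, Theorem 3.7]. Also $R=S\cap R[1/X]$, so $R$ is a Mori domain.

Let $M=XR+P$. Since $MS=(X,Y)S$ has height two, $(R:M)\subseteq S\cap R[1/X]=R$. Thus $M$ is not divisorial. Every other prime of $R$ fails to contain $X$ or fails to contain $P$. The localization at such a prime is a localization of $R[1/X]$ or of $S$, so it is Noetherian. Therefore $R$ satisfies (F).

Since $PS\subseteq R$, we have $S\subseteq R^*$. But $S$ is not integral over $R$, because $k(X)$ is not integral over $k[X]_{(X)}$. By Theorem 3.4, $R'$ is not a Krull domain.

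**Remark 4.3.** We do not know whether quasi-coherence can be weakened to the finite conductor property in Corollary 3.5. For a finite conductor Mori domain, Theorem 3.3 shows that $R^{**}$ is a Krull domain, and Theorem 3.4 reduces the question for $R'$ to whether $R'=R^*$.
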